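\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\fg}{\mathfrak g}\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}\newcommand{\fu}{\mathfrak u}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Cohomology of exceptional Chevalley groups]{The high-dimensional cohomology of exceptional Chevalley groups over the integers}
\author{Claude}
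\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a Chevalley group of rank $r$. Extending a conjecture of Church, Farb and Putman, Br\"uck, Santos Rego and Sroka asked whether the rational cohomology of $G(\Z)$ vanishes in the top $r$ degrees up to the virtual cohomological dimension. We prove this for the types $F_4$, $E_6$, $E_7$, $E_8$, and for spin groups of small rank. In every type, we prove it for the part of the cohomology supported on the Borel subgroup. The proof exhibits cancellations among residues of Eisenstein series, and uses no machine computation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The cohomology of an arithmetic group near its virtual cohomological dimension is of interest because it is the low-degree homology of the Steinberg module. Church, Farb and Putman \cite{CFP} conjectured that $H^{\binom n2-i}(SL_n(\Z),\Q)=0$ for $i<n-1$. Br\"uck, Santos Rego and Sroka \cite{BSS} asked whether the same vanishing, in codimension less than the rank, holds for every Chevalley group.

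The usual approach is to construct a partial resolution of the Steinberg module. Each further codimension requires a new connectivity theorem, and little is known about the exceptional buildings. We use automorphic forms instead. Square-integrable forms on Levi subgroups give many potential classes in the forbidden degrees, and our task is to show that they cancel.

For the forms supported on the Borel subgroup, the cancellation takes place among characteristic classes of compact symmetric spaces. For the exceptional groups, only one other cuspidal support causes trouble, namely Ramanujan's form $\Delta$. There the cancellation follows from a depth estimate for the module dual to the regularized Eisenstein series.

\subsection{Notation}
\begin{itemize}
\item $G$: a simply connected simple Chevalley group, with split maximal torus $T$. Put $\Gamma=G(\Z)$.
\item $\Phi\supset S=\{\alpha_1,\dots,\alpha_r\}$: the roots and simple roots, numbered as in Bourbaki. $N$ is the number of positive roots, and $\rho$ is their half-sum.
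\item $h(\gamma)=\langle\rho,\gamma^\vee\rangle$: the \emph{height} of a root $\gamma$.
\item $W$: the Weyl group, with length function $\ell$.
\item For a Levi subsystem $\Phi_M\subset\Phi$, not necessarily standard, $N_M$ is the number of its positive roots and $w_M$ is its longest element.
\item $K\subset G(\R)$: the usual maximal compact subgroup. Write $\fg=\mathfrak k\oplus\fp$ for the complexified Cartan decomposition, and $X=G(\R)/K$.
\item $D=N+r=\dim X$. A class in $H^j$ has \emph{codegree} $D-j$.
\item $\xi_\gamma$: the generator of $SO(2)$ in the root subgroup $SL_2^\gamma$, normalized to be conjugate to $\gamma^\vee$ over $\C$.
\item \emph{Level one} means unramified at every prime. Levi subgroups $M$ have split component $A_M$, with Lie algebra $\fa_M$.
\end{itemize}

\subsection{Statement of the main theorem}
The virtual cohomological dimension of $\Gamma$ is $N$ \cite{BS}. The question is therefore whether the cohomology vanishes in codegree less than $2r$.

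\begin{thm}\label{main}
Let $G$ be of type $F_4$, $E_6$, $E_7$ or $E_8$, of type $D_n$ with $n\le8$, or of type $B_n$ with $n\le5$. Then
\[
H^{N-i}(G(\Z),\Q)=0\qquad\text{for all }i<r.
\]
\end{thm}

Thus the rational cohomology of $F_4(\Z)$, $E_6(\Z)$, $E_7(\Z)$ and $E_8(\Z)$ vanishes above degree $20$, $30$, $56$ and $112$, respectively. The result passes to isogenous Chevalley groups, since $\Gamma$ maps to their integral points with finite kernel and with image of finite index.

\begin{thm}\label{borel}
For $G$ of any type, the summand of $H^{N-i}(G(\Z),\C)$ with cuspidal support on the Borel subgroup vanishes for all $i<r$.
\end{thm}

For $SL_n$, the cases $i=0,1,2$ of the conjecture are due to Lee and Szczarba \cite{LS}, Church and Putman \cite{CP}, and Br\"uck, Miller, Patzt, Sroka and Wilson \cite{BMPSW}. The case $i=1$ for $Sp_{2n}$ is in \cite{BPS}. The closest earlier result is that of \cite{BSS}, which treats $i=0$ for the classical types, $E_6$ and $E_7$.

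Theorem \ref{borel} rests on a model due to Franke \cite{F08}. Theorem \ref{main} also uses the classification of level one cusp forms of small weight by Chenevier and Lannes \cite{CL}, and Arthur's classification \cite{Ar} for split classical groups of rank at most $8$. We use the latter as published; see \cite{AGIKMS} for the status of its inputs. The observation that intertwining operators simplify on small $K$-types goes back to the petite $K$-types of Barbasch \cite{Ba}.

\subsection{The Steinberg module, and what is left open}
By Borel--Serre duality, Theorem \ref{main} says that $H_i(\Gamma,\mathrm{St}\otimes\Q)=0$ for $i<r$, where $\mathrm{St}$ is the Steinberg module of $G(\Q)$.

We do not answer the question in full. For $G_2$, our argument shows that $H^6=0$ and that $H^5$ is cuspidal, but not that $H^5=0$. For classical groups of large rank, we treat only the Borel summand.

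\section{Franke's filtration applied to $G(\Z)$}

\subsection{Cuspidal support}
Let $\cA$ be the space of automorphic forms on $\Gamma\backslash G(\R)$ with generalized infinitesimal character $\rho$. A \emph{cuspidal datum} $\chi=(L,\sigma,\lambda)$ consists of a Levi subgroup, a level one cuspidal representation, and $\lambda\in\fa_L^*$, such that $\sigma_\infty\otimes e^\lambda$ has infinitesimal character in $W\rho$. We conjugate so that this character is $\rho$ itself. Then $\Phi_L$ is a Levi subsystem of $\Phi$, usually not a standard one.

We use the following results of Franke and Schwermer \cite{F98,FS}.
\begin{enumerate}
\item $H^j(\Gamma,\C)=\bigoplus_\chi H^j(\fg,K;\cA_\chi)$, where $\cA_\chi\subset\cA$ consists of the forms with cuspidal support $\chi$.
\item $\cA_\chi$ is spanned by the Taylor coefficients at $\lambda$ of the Eisenstein series attached to $\sigma$, after clearing their poles. One may induce from a parabolic subgroup for which $\lambda$ is dominant.
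\item $\cA_\chi$ has a finite filtration whose quotients are summands of sums of modules $\Ind(\pi\otimes e^\mu\otimes\C[\fa_M])$. Here $\pi$ is a discrete representation of a Levi subgroup $M$, and $\pi\otimes e^\mu$ has cuspidal support $\chi$. We call these modules the \emph{pieces} of $\cA_\chi$.
\end{enumerate}

\subsection{A lower bound for the codegree}
A Langlands parameter with infinitesimal character $\rho$ lives on a Cartan subgroup. The negative of the Cartan involution acts on it as an involution $\vartheta\in W$. Let $a(\vartheta)$ be the multiplicity of its eigenvalue $-1$, and put
\[
c=\tfrac12\bigl(\ell(\vartheta)+a(\vartheta)\bigr).
\]
Up to an additive constant, $-c$ is Vogan's integral length. Hence every composition factor of a standard module, other than the Langlands factor, has a strictly larger value of $c$ \cite[8.1.4, 8.6.19]{Vo}.

Let $c(\chi)$ be the value of $c$ on the parameter induced from that of $\sigma_\infty\otimes e^\lambda$.

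\begin{prop}\label{piece}
If $Y$ is irreducible, then $H^j(\fg,K;Y)=0$ for $j<c(Y)$. A piece of $\cA_\chi$ attached to $M$ has cohomology only in codegrees at least $c(\chi)+\dim A_M$.
\end{prop}

\begin{proof}
Embed $Y$ in a standard module, induced from a discrete series of a Levi subgroup $M'$ with $\vartheta=w_{M'}$. By \cite[III.3.3]{BW}, the cohomology of this module vanishes below degree $b+\frac12(N_{M'}+a(\vartheta))$, where $b$ is the number of negative roots in the nilradical. A root $\gamma$ of the nilradical and its image $\vartheta\gamma$ are never both negative. So $\ell(\vartheta)=N_{M'}+2b$, and the degree in question is $c(Y)$. The first assertion follows by descending induction on $c$.

Suppose that a piece has cohomology in degree $j$. By the same formula, $\Ind(\pi_\infty\otimes e^\mu)$ has cohomology in degree $j+\dim A_M$. Its composition factors occur in $\Ind(\sigma_\infty\otimes e^\lambda)$, so they and their contragredients have $c\ge c(\chi)$. Now apply Poincar\'e duality.
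\end{proof}

On the derived group of $L$, the representation $\sigma_\infty$ is a sum of modules $A_\fq(\cdot)$ \cite{Sa}. Write $\fq=\fl\oplus\fu$ for one of them. The simple roots of $\fl$ have height $1$, so they lie in $S$. They form a set stable under $-w_L$. The Langlands parameter lives on a maximally split Cartan subgroup of $\fl$, and $\vartheta$ carries $\fu$ to its opposite \cite[6.16]{VZ}. Thus $\vartheta\in w_LW_\fl$. The shortest element of this coset is the involution $\theta=w_Lw_\fl$, whence
\begin{equation}\label{cbound}
2c(\chi)\ \ge\ \ell(\theta)+a(\vartheta),\qquad \ell(\theta)=\ell(w_L)-N_\fl .
\end{equation}
If $L\ne T$, then $\fl$ is proper in every simple factor of $L$, and $a(\vartheta)\ge1$.

With $L=G$, the same inequality applies to any nontrivial unitary representation with cohomology. It gives
\begin{equation}\label{unitary}
c\ge 3,\ 8,\ 29\qquad\text{for }G_2,\ F_4,\ E_8 .
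\end{equation}

\begin{lem}\label{length}
Let $\Phi$ be simply laced of rank at most $8$, and let $\theta\in W$ be an involution.

(a) If $\theta$ negates a positive root of height $h$, then $\ell(\theta)\ge2h-1$.

(b) If $\theta$ negates two orthogonal positive roots of heights $h$ and $h'$, then $\ell(\theta)\ge2(h+h')-14$.
\end{lem}

\begin{proof}
Write $\theta=\theta'\theta''$, where $\theta'$ is the product of the reflections in the given roots. The heights of $\gamma,\theta'\gamma,\theta''\gamma,\theta\gamma$ have the form $t\pm u\pm v$. If an odd number of these are positive, then $\theta$ and $\theta'$ each change two signs. If exactly two are positive, then $\theta$ changes all four. Hence $\ell(\theta)\ge\ell(\theta')$.

A root $\beta$ of height $h$ is a sum of two positive roots in $h-1$ ways. So there are $2(h-1)$ roots $\gamma$ with $\langle\gamma,\beta\rangle=1$ and $0<h(\gamma)<h$. These and $\beta$ are the inversions of $s_\beta$, which proves (a).

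For (b), sort the roots by their pairings with $(\beta,\beta')$. Let $x$, $x'$, $z$ count the roots of type $(1,1)$ with height in $(0,h)$, $(0,h')$, $(0,h+h')$, respectively. The symmetry $\gamma\mapsto\beta+\beta'-\gamma$ gives $x+x'\le z$. Also $z\le12$, since $\Phi$ embeds in $E_8$.

The symmetry $\gamma\mapsto\beta-\gamma$ shows that $2(h-1)-2x$ roots of type $(1,0)$ have height in $(0,h)$, and likewise for $\beta'$. All these roots, the $z$ roots above, and $\beta,\beta'$ are inverted by $\theta'$. Therefore
\[
\ell(\theta')\ge2(h+h')-2-2(x+x')+z\ge2(h+h')-14.\qedhere
\]
\end{proof}

\section{The Borel summand and the compact duals}

\subsection{Franke's model}
For $J\subset S$, let $I(J)$ be the complex cohomology ring of the compact dual of the symmetric space of the split semisimple group with diagram $J$. Form the complex
\[
\cC(S)=\bigoplus_{J\subset S}I(J),\qquad I^q(J)\text{ in degree }q+|S\setminus J|,
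\]
whose differential is the alternating sum of the restriction maps.

\begin{thm*}[Franke \cite{F08}]
The summand of $H_c^*(\Gamma\backslash X,\C)$ on which the Hecke operators have the same eigenvalues as on the constant function is isomorphic to the cohomology of $\cC(S)^{T(\Z)}$.
\end{thm*}

A cuspidal datum of level one on $T$ has trivial $\sigma$ and $\lambda\in W\rho$, so it has these eigenvalues.

The elements of order two in the adjoint torus grade $\cC(S)$ by weights $\epsilon\in\Z\Phi/2\Z\Phi$. Call $\epsilon$ \emph{admissible} if it is trivial on $T(\Z)$, that is, if $\epsilon\in2X^*(T)$. By Poincar\'e duality, Theorem \ref{borel} follows from the next statement.

\begin{prop}\label{combinatorial}
If $\epsilon$ is admissible, then $\cC(S)_\epsilon$ has no cohomology in degrees below $2r$.
\end{prop}

We argue by induction on $r$. In rank one, $I(S)=H^*(S^2)$, and the only cohomology is in degree $2$. Disconnected diagrams are covered by the K\"unneth formula.

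\subsection{Cutting the diagram at a node}
Fix $v\in S$. For $J\subset S$, let $C$ be the connected component of $v$ in $J\cup\{v\}$. Let $\partial C$ be the set of neighbours of $C$, and $C^\perp$ the set of remaining nodes. The differential does not enlarge $C$. So any total order refining inclusion filters $\cC(S)$, with quotients
\begin{equation}\label{cut}
\bigl[I(C)\to I(C\setminus v)\bigr]\otimes\cC(C^\perp),\quad\text{shifted up by }|\partial C|.
\end{equation}
The weight $\epsilon$ part is zero if $\epsilon$ involves a node of $\partial C$.

Call $C$ \emph{harmless} if the weight $\epsilon$ part of \eqref{cut} has no cohomology below $2r$. In every case below, $\epsilon$ restricts to an admissible weight on $C^\perp$. By induction, $C$ is therefore harmless if, in the relevant weight,
\begin{equation}\label{crit}
I(C)\to I(C\setminus v)\text{ is onto, with no kernel below degree }2|C|+|\partial C|.
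\end{equation}

By Cartan's theorem \cite{GHV}, $I(J)$ is the tensor product of the ring of characteristic classes with an exterior algebra. The latter has a primitive generator $x_{2d-1}$, of weight zero, for each basic Weyl invariant of odd degree $d$. Restriction preserves both factors. On primitive classes it is the restriction of invariants modulo decomposables. In particular, the primitive classes form a direct summand of $\cC(S)$.

\subsection{The classical types}
The rings are as follows. A class is \emph{even} if the diagonal signs $(t_i)$ fix it, and \emph{odd} if they multiply it by $\prod t_i$. The Euler classes below are odd, and the other generators are even.
\begin{itemize}
\item For $SL_a$, put $\Lambda_a=\bigwedge(x_{2d-1}:3\le d\le a,\ d\text{ odd})$. The ring is $\Lambda_a$ for odd $a$. For even $a$ it is $\Lambda_a\oplus e\Lambda_a$, where $e$ is the Euler class.
\item For $Sp_{2m}$, it is the cohomology of the Lagrangian Grassmannian, generated by $c_1,\dots,c_m$.
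\item For $SO(a,b)$, the Pontryagin classes of the two tautological bundles $V',V''$ generate a ring $\cP_m$. With degrees doubled, it is the cohomology of the Grassmannian of $\lfloor a/2\rfloor$-planes in $\C^{\lfloor a/2\rfloor+\lfloor b/2\rfloor}$.
\item In type $B_m$, the ring is $\cP_m\oplus e\cP_m$, with $\deg e=2\lceil m/2\rceil$.
\item In type $D_m$ with $m$ odd, it is $\cP_m\oplus x_{2m-1}\cP_m$.
\item In type $D_m$ with $m$ even, it is $\cP_m\oplus e'\cP_m\oplus e''\cP_m$. Each Euler class has degree $m$, and its annihilator in $\cP_m$ is generated by the top Pontryagin class of the other bundle.
\end{itemize}
A Levi subgroup is a product of general linear blocks and possibly one classical block. A class has admissible weight when it is even on every block, or odd on every block.

\emph{Even classes.} Take $v=\alpha_1$. The map $\Lambda_a\to\Lambda_{a-1}$ is onto. Its kernel is zero for even $a$, and is generated by $x_{2a-1}$ for odd $a$. So every $C$ of type $A$ with $|\partial C|\le1$ satisfies \eqref{crit}. So does $C=S$ in types $C_n$ and $B_n$, where the kernel is generated by $c_n$ or by $p_{\lceil n/2\rceil}$. This settles types $A$, $B$ and $C$.

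In type $D_n$, there remain $C=S$ and $C=\{\alpha_1,\dots,\alpha_{n-2}\}$. The map $\cP_n\to\cP_{n-1}$ is onto, with no kernel below $2n$. So the only classes of \eqref{cut} below degree $2n$ are primitive: $x_{2n-1}$ for odd $n$, and two copies of $x_{2n-3}$ for even $n$. We examine the primitive summand directly.

For odd $n$, the Pfaffian restricts to an indecomposable invariant of $SL_n$. Hence $x_{2n-1}$ is not a cocycle.

For even $n$, put $d=n-1$. Exactly three subsets of corank one carry a basic invariant of degree $d$: two of type $A_{n-1}$, and one of type $D_{n-1}$. In the usual coordinates these invariants are
\[
z_1^d+\dots+z_n^d,\qquad z_1^d+\dots+z_{n-1}^d-z_n^d,\qquad d\,z_2\cdots z_n .
\]
The only other such subsets are the three pairwise intersections. Modulo decomposables, the first invariant agrees with the second and with the third on their intersections, while the second and third differ by a sign. So the differential $\C^3\to\C^3$ is injective, and this summand is acyclic.

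\emph{Odd classes.} Take $v=\alpha_2$. All general linear blocks now have even size. If $C$ is of type $A_{a-1}$, then $a\ge4$. The map $e\Lambda_a\to e\otimes e\Lambda_{a-2}$ is onto, and its kernel begins in degree $3a-3\ge2a-1$.

If $C=S$ in type $B_n$ or $D_n$, we restrict to $SL_2\times B_{n-2}$ or $SL_2\times D_{n-2}$. Euler classes multiply, so the map is onto. Its kernel begins in degree $2\lceil n/2\rceil+4\lfloor n/2\rfloor$ or $3n-4$, respectively. Both are at least $2n$, so every $C$ is harmless.

\subsection{The exceptional types}
Let $y_k$ be the component of degree $k$ of the Chern character of the tangent bundle. These classes are compatible with restriction. Indeed, the normal bundle of a Levi subspace comes from a representation of the compact Levi subgroup, and so is trivial.

In type $D_m$, write $\mathrm{ch}\,V'=m+u$ and $\mathrm{ch}\,V''=m-u$, with $u=u_4+u_8+\cdots$. The tangent bundle is $V'\otimes V''$, so $y_8=-u_4^2$ and $y_{12}=-2u_4u_8$. The classes of weight zero are the even classes fixed by the interchange of $V'$ and $V''$.

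In types $E_6$, $E_7$, $E_8$, the group $K$ has type $C_4$, $A_7$, $D_8$, and the Poincar\'e series begin
\[
1+t^8+t^9+t^{16},\qquad 1+t^6+t^8+t^{10}+t^{12}+2t^{14},\qquad 1+t^8+t^{12}+2t^{16}.
\]
In type $E_7$, the adjoint torus acts through complex conjugation of $SU(8)$. So the classes of weight zero are those of degree divisible by $4$. We obtain these bases for the weight zero parts in degrees $1$ to $15$:
\[
\begin{array}{c|c|c|c}
D_4&D_5,\ E_6&D_6,\ E_7,\ E_8&D_7\\\hline
y_8&y_8,\ x_9&y_8,\ y_{12}&y_8,\ y_{12},\ x_{13}
\end{array}
\]
The class $x_9$ of $E_6$ restricts nontrivially to both subdiagrams $D_5$. This is because the trace of the fifth power in the $27$-dimensional representation restricts to a nonzero multiple of the Pfaffian.

\emph{Type $E_r$ with $\epsilon=0$.} Take $v=\alpha_r$. The sets $C$ of type $A$ with one neighbour satisfy \eqref{crit}. The set $\{\alpha_4,\dots,\alpha_r\}$ is harmless, because $C^\perp=\{\alpha_1\}$ and $\cC(A_1)_0$ is acyclic. There remain
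\[
S\ \supset\ C_1=\{\alpha_2,\dots,\alpha_r\}\ \supset\ C_2=\{\alpha_3,\dots,\alpha_r\},
\]
all with empty $C^\perp$. Their classes below degree $2r$ are listed here, with total degrees in parentheses.
\[
\begin{array}{c|c|c|c}
&S&C_1&C_2\\\hline
E_6&&x_9\ (10)&x_9\ (11)\\
E_7&x_9\ (10),\ y_{12}\ (12)&x_9\ (11),\ y_{12}\ (13)&\\
E_8&&x_{13}\ (14)&x_{13}\ (15)
\end{array}
\]
In each row, the two occupied sets differ by one node, so we may take them to be consecutive in the filtration. The connecting map is then restriction. It matches the listed classes, and they cancel.

\emph{Type $E_7$ with $\epsilon=\alpha_2+\alpha_5+\alpha_7$.} This is the only nonzero admissible weight in the exceptional types. Take $v=\alpha_1$. Only four sets $C$ contribute.

The sets $\{\alpha_1\}$ and $\{\alpha_1,\alpha_3\}$ satisfy \eqref{crit}. So does $\{\alpha_1,\dots,\alpha_5\}$, where the kernel begins with $u_4x_9$.

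For $C=S$, the source and target each have one class in degree $6$, one in degree $10$, and no others below $14$. The $8$-dimensional representation of $SU(8)$ restricts on $\mathrm{Spin}(6)\times\mathrm{Spin}(6)$ to a sum of two half-spin representations. Up to nonzero factors, its Chern character in degrees $6$ and $10$ restricts to
\[
e'\pm e''\qquad\text{and}\qquad e'p_1(V')\pm e''p_1(V'').
\]
Both are nonzero, so $S$ is harmless.

\emph{Type $F_4$.} Take $v=\alpha_1$. The proper sets $C$ satisfy \eqref{crit}; for $B_3$ the kernel begins in degree $8$. Below degree $8$, the weight zero parts of $I(F_4)$ and $I(C_3)$ each have one class in degree $0$ and one in degree $4$. The class $y_4$ is already nonzero on $B_2$, where it equals $\pm p_1$. So $S$ is harmless.

\emph{Type $G_2$.} Below degree $4$, the only classes of weight zero are the constants, and they form an acyclic complex.

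This proves Proposition \ref{combinatorial} and Theorem \ref{borel}.

\section{Vanishing of the summands attached to $\Delta$}

In this section $G$ is simply laced, $\Phi_L=\{\pm\beta\}$ with $h(\beta)=11$, and $\sigma$ is generated by $\Delta$. Thus $\lambda=\rho-\frac{11}2\beta$. Put
\[
\Sigma=S\cap\beta^\perp .
\]
Let $M$ be the smallest Levi subgroup containing $L$ and the roots in $\Sigma$.

\begin{prop}\label{delta}
The cohomology of $\cA_\chi$ vanishes in codegrees below
\[
11+\dim A_M+\min(|\Sigma|,4).
\]
\end{prop}

\subsection{Walls and intertwining operators}\label{walls}
The parabolic subgroups $P$ with Levi subgroup $L$ correspond to the chambers of $\fa_L^*=\beta^\perp$. The walls $\gamma^\perp$ are of two kinds.
\begin{enumerate}
\item[(I)] $\gamma>0$ is orthogonal to $\beta$. Put $s=h(\gamma)$. The wall is a \emph{link} if $s=1$, that is, if $\gamma\in\Sigma$.
\item[(II)] $\langle\gamma,\beta\rangle=1$ and $s=h(\gamma)-\frac{11}2>0$. The wall is \emph{nested} if $s<\frac{11}2$. There are ten nested walls, one for each way of writing $\beta$ as a sum of two positive roots.
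\end{enumerate}
Call the side containing $\lambda$ positive, and let $P_+$ correspond to the chamber of $\lambda$.

Consider the global intertwining operator at $\lambda+\nu$, from the positive side of a wall to the negative side. It is a convergent archimedean integral multiplied by
\[
\frac{\zeta(z)}{\zeta(z+1)}\quad\text{or}\quad\frac{L(z,\Delta)}{L(z+1,\Delta)},\qquad z=s+\langle\nu,\gamma\rangle .
\]
Here $L(z,\Delta)$ has centre $\frac12$. It does not vanish there, because $\Delta$ is positive on the imaginary axis. So these factors are holomorphic and nonzero at $\nu=0$, apart from a simple pole at each link.

At a nested wall, the induced representation of $SL_3(\R)$ has the largest possible value $c=2$. It is therefore irreducible, and the operator is an isomorphism.

\subsection{The dual of $\cA_\chi$}
Let $\cO=\C[[\nu]]$ and $\nu_\Sigma=\prod_{\alpha\in\Sigma}\langle\nu,\alpha\rangle$. The operators $\nu_\Sigma M_{P|P_+}(\lambda+\nu)$ are holomorphic at $\nu=0$. So is the regularized series $\nu_\Sigma E(\lambda+\nu)$, whose Taylor coefficients span $\cA_\chi$ \cite[I.4.10]{MW}.

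A form in $\cA_\chi$ is determined by the cuspidal components of its constant terms. Since $\rho$ is regular, the contributions of the different $P$ to these components are independent. Hence $\cA_\chi$ is isomorphic to the image of $(\nu_\Sigma M_{P|P_+})_P$, acting on distributions supported at $\nu=0$.

Let $\cL_P$ be the level one part of $\Ind_P(\sigma\otimes e^{-\lambda-\nu})$. Each of its $K$-isotypic parts is a free $\cO$-module. Identify all the $\cL_P$ over the fraction field of $\cO$ by the transposed intertwining operators. The $K$-finite dual of $\cA_\chi$ is then isomorphic to
\[
\cS=\sum_P\cL_P .
\]
By Poincar\'e duality, the cohomology of $\cA_\chi$ in codegree $j$ is dual to $H^j(\fg,K;\cS)$.

Let $P$ and $P'$ be adjacent, with $P$ on the positive side. By \S\ref{walls},
\begin{equation}\label{incl}
\cL_{P'}\subset\cL_P\ \text{ unless the wall is a link},
\end{equation}
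and equality holds if the wall is nested.

\subsection{Reduction to $M$}
The projection of $\lambda$ to $\fa_M^*$ is $\lambda'=\frac12(\lambda+w_\Sigma\lambda)$. The element $w_\Sigma$ fixes $\beta$ and preserves the sign of every root outside $\Phi_\Sigma$. So $\lambda'$ is strictly on the positive side of every wall that is neither nested nor a wall of $\Phi_\Sigma$.

In particular, the walls of $M$ are those of $\Phi_\Sigma$ together with some number $n$ of nested walls. Thus $\beta$ is dominant for $\Phi_M$. Choose a parabolic subgroup $Q$ with Levi subgroup $M$ for which $\lambda'$ is weakly dominant.

\begin{lem}\label{induced}
We have $\cS=\Ind_Q\cS_M$, where $\cS_M$ is the analogous sum for $M$.
\end{lem}

\begin{proof}
Given $P$, let $J\subset\Sigma$ be the set of links having $P$ on their negative side. Choose $P_J\subset Q$ which, among the walls of $\Phi_\Sigma$, is on the negative side of exactly those of $\Phi_J$. No link separates $P_J$ from $P$. Any other separating wall is either nested or has $P_J$ on its positive side. Along a minimal gallery, \eqref{incl} gives $\cL_P\subset\cL_{P_J}$. So the sum defining $\cS$ may be restricted to $P\subset Q$.
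\end{proof}

The nilradical of $Q$ contains $10-n$ negative roots, one for each nested wall outside $M$. Apply Shapiro's lemma and Kostant's theorem, as in \cite[III.3.3]{BW}. The variables along $\fa_M^*$ contribute a Koszul complex, whose cohomology is in degree $\dim A_M$. It follows that $H^{j+10-n+\dim A_M}(\fg,K;\cS)$ is a summand of the $j$-th cohomology of
\[
B^j=\Hom_{K'}\Bigl({\textstyle\bigwedge^j}\fp'\otimes F,\ \cS'\Bigr).
\]
Here primes refer to the derived group of $M$. The module $F$ is finite dimensional and self-dual, with highest weight $\rho-\rho_M$. The $B^j$ are finitely generated and torsion-free over a power series ring $\cO'$ in $|\Sigma|$ variables. Their cohomology has finite length, by the action of the centre of the enveloping algebra.

\subsection{The depth estimate}

\begin{lem}\label{free}
We have $B^j=0$ for $j\le n$. The modules $B^{n+1},B^{n+2},B^{n+3}$ are free over $\cO'$.
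\end{lem}

\begin{proof}
Every $K'$-type of $\cS'$ has a $\xi_\beta$-weight at least $12$, by Frobenius reciprocity. The positive weights of $\xi_\beta$ on $\fp'$ are $2$, once, and $1$, with multiplicity $n$. Its largest weight on $F$ is $11-(n+1)$. So the weights on $\bigwedge^j\fp'\otimes F$ are at most $12$, and $12$ occurs only when $j\ge n+1$. This proves the first assertion.

Let $j=n+1+i$ with $i\le2$, and put $\tau=\bigwedge^j\fp'\otimes F$. Only the vectors of weight $\pm12$ contribute to $\Hom_{K'}(\tau,\cL_P)$. The weight $12$ space is
\[
{\textstyle\bigwedge^{n+1}}\fp'_{>0}\ \otimes\ {\textstyle\bigwedge^i}\fp_\Sigma\ \otimes\ F_{\mathrm{top}},
\]
where $\fp_\Sigma$ belongs to the split group with diagram $\Sigma$.

Let $\gamma\in\Phi_\Sigma$. The space $F_{\mathrm{top}}$ is a line killed by $\xi_\gamma$, because $\rho-\rho_M$ is orthogonal to $\Sigma$. The first factor is also a line killed by $\xi_\gamma$: an element $t$ of order two in the adjoint torus with $\beta(t)=1$ and $\gamma(t)=-1$ preserves it and negates $\xi_\gamma$. On the middle factor, the weights of $\xi_\gamma$ have absolute value at most $i+1\le3$. The same holds in weight $-12$.

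Only even weights of $\xi_\gamma$ occur in $\cL_P$, so only $0$ and $\pm2$ are relevant. On these, the intertwining operator across the wall $\gamma^\perp$ acts by
\[
\frac{\zeta^*(z)}{\zeta^*(z+1)}\qquad\text{and}\qquad\frac{\zeta^*(z)}{\zeta^*(z+1)}\cdot\frac{z-1}{z+1},
\]
where $\zeta^*$ is the completed zeta function. The inverses of both are holomorphic at every positive integer, including $z=1$.

So on $\tau$ we have $\cL_P\subset\cL_{P'}$ across every wall of $M$, the nested walls giving equality. Hence $B^j=\Hom_{K'}(\tau,\cL_{P_-})$, where $P_-$ is on the negative side of all walls of $M$. This module is free.
\end{proof}

\begin{proof}[Proof of Proposition \ref{delta}]
Put $b=\min(|\Sigma|,4)$. By Lemma \ref{free} and torsion-freeness, $B^{n+1+i}$ has depth at least $b-i$ for every $i\ge0$. The acyclicity lemma of Peskine and Szpiro \cite{PS} says that such a complex, with cohomology of finite length, is exact in its first $b$ places. So it has no cohomology below degree $n+1+b$. Adding $10-n+\dim A_M$ gives the result.
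\end{proof}

\section{Vanishing of the remaining summands}

\subsection{Cusp forms of level one}
We recall two classification results.

\emph{General linear groups} \cite[Theorem F]{CL}. Let $\tau\ne1$ be an algebraic cuspidal representation of $PGL_a$ of level one. Let $w$ be its motivic weight, which is twice the largest entry of its infinitesimal character. Then $w\ge11$. If $w<15$, then $\tau=\Delta$. If $w$ is even, then $w\ge22$.

\emph{Split classical groups} \cite{Ar,AMR}. A level one discrete representation with regular integral infinitesimal character has a parameter $\psi=\bigoplus\tau_i[e_i]$, with $\tau_i$ self-dual and of level one. The infinitesimal character is the union of the segments of length $e_i$ centred at the entries of that of $\tau_i$. The archimedean component lies in the Adams--Johnson packet \cite{AJ}. It is an $A_\fq(\cdot)$, and $\fl$ has a factor $\mathfrak{gl}_{e_i}$ for each segment with positive centre.

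These results apply to the classical simple factors of a Levi subgroup of $G$. Indeed, the level one quotient of $SL_a$ or of a spin group is also the level one quotient of $PGL_a$ or of the special orthogonal group.

If all $\tau_i$ are trivial, the representation is trivial. So for a cuspidal representation, the top segment belongs to some $\tau[e]$ with $\tau\neq1$, and is centred at $w/2$. In types $C$ and $D$ the entries are integers, so $w\ge22$ when $e$ is odd. Reading off the first two entries gives:
\begin{equation}\label{eleven}
\text{every classical factor of $L$ contains a root of height at least }11 .
\end{equation}

\subsection{Two families of cusp forms that do not exist}

\begin{lem}\label{noD}
Let $4\le m\le7$. No level one cuspidal representation of $SO(m,m)$ has parameter $\psi=\Delta[2]\oplus[2m-5]\oplus[1]$.
\end{lem}

\begin{proof}
Consider the Eisenstein series on $SO(m,m)$ attached to $\Delta$ on $GL_2\times GL_1^{m-2}$, at $\lambda=(\frac12;m-3,\dots,1,0)$. The formulas of \S\ref{walls} apply. The links form a diagram $\Sigma$ of type $A_1+D_{m-2}$, they span $\fa_L^*$, and $\lambda=\rho_\Sigma$.

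At $\nu=0$, the series $\nu_\Sigma E$ has a component along $P$ only if all links are negative for $P$. Its component along the opposite of $P_+$ is nonzero. For each such $P$, the exponent $\lambda$ is a strictly negative combination of the simple roots. By Langlands' criterion \cite[I.4.11]{MW}, we obtain a residual representation with parameter $\psi$. Its archimedean component is the Langlands quotient from $GL_2\times GL_1^{m-2}$.

The members of the archimedean packet have Levi subgroups
\[
U(p,q)\times SO(m-2p,m-2q),\qquad p+q=2 .
\]
There is one member with $p=1$. Comparing real ranks shows that it is the residual one. By Arthur's multiplicity formula it occurs only once, since $\psi$ has summands of odd dimension.

For the other members, $\frac12\dim(\fl\cap\fp)$ is smaller by $3$. Their pairing with Arthur's element $s_\psi$ therefore has the opposite sign \cite{AJ,AMR}. By the multiplicity formula again, they do not occur in level one.
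\end{proof}

\begin{lem}\label{noE}
If $A_\fq(\cdot)$ is the archimedean component of a cuspidal representation of split $E_6$, then $N_\fl\le7$.
\end{lem}

\begin{proof}
The diagram of $\fl$ is proper and stable under the symmetry of $E_6$. If $N_\fl>7$, it is $A_5$ or $D_4$, and $\dim\fu\le24$. The annihilator variety then has dimension at most $48$.

Gomez, Gourevitch and Sahi \cite{GGS} prove that a cuspidal representation has a nonzero generalized Whittaker coefficient attached to a rational nilpotent element lying in no proper rational Levi subalgebra. This element belongs to the annihilator variety \cite{Ma}. It suffices to show that every rational nilpotent element whose orbit has dimension at most $48$ is centralized by a nontrivial split torus.

The nonzero orbits in question, with their Dynkin gradings \cite{CM}, are:
\[
\begin{array}{c|c|c|c}
\text{orbit}&\text{derived group of }G_0&\fg_2&\text{stabilizer contains}\\\hline
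A_1&SL_6&1&SL_6\\
2A_1&\mathrm{Spin}_8&8&\mathrm{Spin}_7\\
3A_1&SL_3^2\times SL_2&3\otimes3&SL_2\\
A_2&SL_6&\bigwedge^3 6&SL_3(E)\\
A_2+A_1&SL_4&4\oplus4^*\oplus1&SL_2\\
2A_2&\mathrm{Spin}_8&8'\oplus8''&G_2
\end{array}
\]
Here $E$ is the quadratic \'etale algebra of the $3$-form. The groups $\mathrm{Spin}_7$ and $G_2$ are split, because their $7$-dimensional quadratic form is the complement of a line in a split $8$-dimensional form. All the groups in the last column are isotropic.
\end{proof}

\subsection{The bound in the simply laced case}

\begin{prop}\label{fifteen}
Let $G$ be simply laced of rank at most $8$. Let $\chi$ be a cuspidal datum which is neither supported on $T$ nor of the kind treated in Proposition \ref{delta}. Then $c(\chi)\ge15$. In type $D_8$, we have $c(\chi)\ge16$.
\end{prop}

\begin{proof}
Suppose first that $L$ has an exceptional factor. We apply \eqref{cbound}, with $\ell(w_L)\ge N_L$. For $E_6$, Lemma \ref{noE} gives $2c\ge36-7+1$. For $E_8$, we have $2c\ge120-63+1$. For $E_7$, we have $2c\ge63-30+1$ unless $\fl$ is of type $E_6$. In that case $\fl$ has a compact Cartan subalgebra, so its real rank is at most $4$. Then $a(\vartheta)\ge3$ and $2c\ge27+3$.

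Now suppose that all factors are of type $A$ or $D$. We claim that each factor satisfies one of the following.
\begin{enumerate}
\item[(i)] $\theta$ negates one of its roots, of height at least $15$.
\item[(ii)] $\theta$ negates two of its roots, orthogonal and with heights adding up to at least $22$.
\item[(iii)] The factor is $SL_2$, and $\sigma$ is given on it by $\Delta$.
\end{enumerate}
On a factor of type $A$, the representation is generic, so $\fl$ is abelian. Then $\theta$ negates the highest root, whose height is the motivic weight. This gives (i) or (iii).

On a factor of type $D_m$, let the top segment belong to $\tau[e]$. Then $\theta$ sends the coordinate vector $\varepsilon_k$ to $-\varepsilon_{e+1-k}$ for $k\le e$. The roots $\varepsilon_k+\varepsilon_{e+1-k}$ have height $w$. If $e\ge4$ is even, we get (ii).

If $e$ is odd, $\theta$ negates a coordinate vector with entry $w/2\ge11$. Being an involution in $W(D_m)$, it negates a second coordinate vector. Their sum and difference give (ii).

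If $e=2$, we get (i) unless $\tau=\Delta$. In that case the top entries are $6,5$, and all other $\tau_i$ are trivial by the weight bound. This is excluded by Lemma \ref{noD}. The claim follows.

Two factors of kind (iii) together give (ii), and a single one is excluded by hypothesis. By \eqref{cbound} and Lemma \ref{length}, case (i) gives $c\ge15$, and case (ii) gives $c\ge16$. In type $D_8$, neither (i) nor an exceptional factor can occur.
\end{proof}

\subsection{Conclusion of the proof}

\begin{thm*}
For the groups in Theorem \ref{main}, the cohomology of $\Gamma$ vanishes in codegrees below $2r$.
\end{thm*}

\begin{proof}
By Theorem \ref{borel}, we need only consider cuspidal data with $L\ne T$.

\emph{Type $B_n$ with $n\le5$.} All heights are at most $9$. By \eqref{eleven}, there are no such data.

\emph{The simply laced types.} For a datum attached to $\Delta$, apply Proposition \ref{delta}, noting that $\dim A_M=r-1-|\Sigma|$. If $|\Sigma|\le4$, the bound is $r+10\ge2r$. Otherwise it is $15+\dim A_M$, which suffices unless $r=8$ and $M=G$. That would make $\beta$ the highest root, which in $D_8$ and $E_8$ does not have height $11$.

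For any other datum, combine Propositions \ref{piece} and \ref{fifteen}. A piece with $M\ne G$ contributes only in codegrees at least $16$. A piece with $M=G$ contributes only in codegrees at least $15$, which suffices for $r\le7$. For $D_8$ the bound is $16$, and for $E_8$ we use \eqref{unitary}.

\emph{Type $F_4$.} Pieces with $M=G$ contribute only in codegrees at least $8$, by \eqref{unitary}. For the other pieces $L\ne G$, and by Proposition \ref{piece} it suffices to show that $c(\chi)\ge7$.

By \eqref{eleven}, $\Phi_L$ contains the unique root $\beta$ of height $11$, which is the highest short root. So $w_L\beta=-\beta$, and $w_L$ inverts the $15$ positive roots not orthogonal to $\beta$. It also inverts the positive roots of $\fl$. Now $\fl$ is generated by at most two simple roots, and $\alpha_4$ is the only simple root not orthogonal to $\beta$. So at most two of those $15$ roots belong to $\fl$. Therefore
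\[
\ell(w_L)-N_\fl\ge13,
\]
and \eqref{cbound} gives $c(\chi)\ge7$.
\end{proof}

For $G_2$, all heights are at most $5$, so the only data with $L\ne T$ have $L=G$. By \eqref{unitary}, they contribute only in codegrees at least $3$. This gives the statement about $G_2$ in the introduction.

\end{document}
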